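\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cind}{\textrm{c-}\mathrm{Ind}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Stor}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LieT}{\mathfrak{t}}
\newcommand{\LieS}{\mathfrak{s}}
\newcommand{\rhop}{\widetilde{\rho}}
\newcommand{\phih}{\widehat{\phi}}
\newcommand{\lconj}[2]{{}^{#1}#2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Toral supercuspidals and the derived group]{A short proof of the branching rule from toral supercuspidal representations to the derived group}
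\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nevins' theorem that a toral supercuspidal representation of length one restricts to the derived group with multiplicity one, the summands being attached to the conjugates of the restricted datum. A condition on determinants identifies the summands without any comparison of Heisenberg--Weil lifts. A single eigenspace separates them without the equivalence theorem of Hakim and Murnaghan.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field of residual characteristic $p$, and let $G$ and $G^1$ be the groups of $F$-points of a connected reductive $F$-group and of its derived group. The construction of J.~Adler \cite{Adler} and J.K.~Yu \cite{Yu} attaches a supercuspidal representation $\pi(\Psi)$ of $G$ to a datum $\Psi$ whose essential parts are a tame minisotropic maximal torus $T$ and a generic character $\phi$ of $T$ of positive depth. Restricting $\phi$ to $T\cap G^1$ gives a datum $\Psi^1$ for $G^1$. M.~Nevins \cite[Theorem 5.2]{Nevins} proved that $\Res_{G^1}\pi(\Psi)$ is the direct sum of the representations $\pi(\lconj{\gamma}{\Psi^1})$ for $\gamma\in G/TG^1$, and that no two of these are isomorphic. We reprove this in Theorem~\ref{T:main}.

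Mackey's formula supplies a decomposition, so the work lies in identifying the summands and in telling them apart. In \cite{Nevins} they are identified by following special isomorphisms and Heisenberg--Weil lifts through restriction and through conjugation. They are told apart by the equivalence theorem of J.~Hakim and F.~Murnaghan \cite[Corollary 6.10]{HM}, followed by an intertwining theorem of Yu.

For the first step, we observe that $T$ acts on the relevant symplectic space through a group of order prime to $p$, whereas the Heisenberg representation has $p$-power degree. The operator by which $t\in T$ acts is therefore fixed by its determinant and its order. This characterizes the inducing representation by two conditions (Proposition~\ref{P:recognize}) that visibly survive restriction and conjugation. For the second step, we show that a certain character of a compact open subgroup of $G^1$ occurs only in the inducing space (Lemma~\ref{L:eigen}). This gives irreducibility and inequivalence together, with no classification of supercuspidal representations.

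Apart from the construction itself and basic facts about filtrations, the main argument quotes one result: Yu's intertwining theorem, stated as Theorem~\ref{T:Yu}. It concerns $G$ alone, underlies the irreducibility of $\pi(\Psi)$, and is also used in \cite{Nevins}. Two further standard facts are quoted in Lemma~\ref{L:twist}, which serves only to match a convention in the definition of $\Psi^1$.

There are more general results on this restriction problem. A.~Bourgeois \cite{Bourgeois} treats arbitrary Yu data, by showing that each step of Yu's construction commutes with restriction and by drawing on \cite{HM}. J.~Adler and M.~Mishra \cite[Theorem 5.3]{AM} prove multiplicity one for regular supercuspidal representations that remain regular on restriction. They use T.~Kaletha's parametrization \cite{Kaletha}, which rests on \cite{HM}.

The tools we use are not new. Selecting an extension by its determinant is classical for finite groups \cite[Chapter 6]{Isaacs}, and C.~Bushnell and G.~Henniart use it for $\GL_n$ \cite{BHtame}. That the Weil representations in Yu's construction have determinants of $p$-power order is noted by M.~Oi and K.~Tokimoto \cite[Appendix A]{OT}. The eigenspace argument adapts the usual proof of irreducibility for compact induction \cite[\S 11.4]{BH}. Our contribution is to use them in place of the two steps above.

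Section~\ref{S:notation} fixes notation and the hypotheses on $p$, and Section~\ref{S:det} contains the lemma on determinants. In Section~\ref{S:toral} we recall the construction and characterize the inducing representation. The theorem is proved in Section~\ref{S:derived}.

\section{Notation and generic characters}\label{S:notation}

Write $\val$ for the valuation of $F$ and for its extension to finite extensions of $F$. Fix an additive character $\psi$ of $F$ whose conductor is the maximal ideal. Representations are smooth and complex. We put $\lconj{g}{H}=gHg^{-1}$ and $\lconj{g}{\sigma}(x)=\sigma(g^{-1}xg)$.

Let $\G$ be a connected reductive $F$-group, not a torus, that splits over a tamely ramified extension. Let $\G^1$ be its derived group, $\A$ its maximal central torus, and $n$ the order of the finite group scheme $\A\cap\G^1$. Groups of $F$-points are denoted by the corresponding italic letters. The groups $G$ and $G^1$ have the same reduced building, and $G_{x,r}$ denotes the Moy--Prasad subgroup at a point $x$ of it.

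We assume that $p$ is odd, does not divide $n$, and is not a torsion prime for the dual root datum of $\G$. These conditions follow from those in \cite[\S\S 1--2]{Nevins}, where $p$ is required to exceed a multiple of $n$. They pass to $\G^1$, because the root system is unchanged and the center of $\G^1$ has order $n\,|Z(\G)/\A|$, which is prime to $p$.

Let $\T$ be a maximal $F$-torus of $\G$, split by a finite tamely ramified Galois extension $E/F$. Let $\Phi$ be its root system and $\G_\alpha$, $\alpha\in\Phi$, the root subgroups. Then $\Stor=\T\cap\G^1$ is a maximal torus of $\G^1$ with the same root subgroups. Write $\LieT$ and $\LieS$ for the Lie algebras of $T$ and $S$, and put $H_\alpha=d\alpha^\vee(1)\in\LieS(E)_0$. For $r>0$ there is an isomorphism $e\colon\LieT_r/\LieT_{r+}\to T_r/T_{r+}$, functorial in the torus.

\begin{definition}
A quasi-character $\phi$ of $T$ of depth $r>0$ is \emph{$G$-generic} if there is an $X^*\in\LieT^*_{-r}$ with $\phi(e(X))=\psi(\langle X^*,X\rangle)$ for all $X\in\LieT_r$, and $\val\langle X^*,H_\alpha\rangle=-r$ for all $\alpha\in\Phi$.
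\end{definition}

Under our hypotheses this is genericity in Yu's sense \cite[Lemma 8.1]{Yu}.

\begin{lemma}\label{L:generic}
If $\phi$ is $G$-generic of depth $r$, then $\phi^1=\Res_S\phi$ is $G^1$-generic of depth $r$.
\end{lemma}

\begin{proof}
The character $\phi^1$ is trivial on $S_{r+}$, and on $S_r$ it is given by $X^*|_{\LieS}\in\LieS^*_{-r}$. This functional takes the same values on the $H_\alpha$ as $X^*$ does. In particular it does not lie in $\LieS^*_{(-r)+}$, so the depth is exactly $r$.
\end{proof}

\section{On symplectic groups and determinants}\label{S:det}

Let $V$ be a finite-dimensional complex vector space.

\begin{definition}
An operator in $\GL(V)$ is \emph{normalized} if it has determinant $1$ and finite order prime to $p$.
\end{definition}

\begin{lemma}\label{L:det}
\leavevmode
\begin{enumerate}[(a)]
\item Let $W$ be a finite symplectic space over $\mathbb{F}_p$ and $\omega$ any representation of $\Sp(W)$ on $V$. If $g\in\Sp(W)$ has order prime to $p$, then $\omega(g)$ is normalized.
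\item Suppose $\dim V$ is a power of $p$. If $u$ and $cu$ are both normalized, where $c\in\mathbb{C}^\times$, then $c=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Sp(W)$ is generated by transvections, which have order $p$. Hence $\det\omega(g)$ is a $p$th root of unity. Its order is also prime to $p$, which proves (a). In (b), the determinants give $c^{\dim V}=1$, and the orders give $c^m=1$ for some $m$ prime to $p$.
\end{proof}

\section{Toral supercuspidal representations}\label{S:toral}

\subsection{The datum and its subgroups}

A \emph{$G$-datum} (generic, toral, of length one) is a tuple $\Psi=(T,y,\phi,r,\chi)$ of the following kind. The torus $\T$ is as in Section~\ref{S:notation} and is minisotropic, that is, anisotropic modulo the center. The point $y$ lies in the reduced building of $G$ and in the apartment of $\T$ over $E$. The quasi-character $\phi$ of $T$ is $G$-generic of depth $r>0$. Finally, $\chi$ is a quasi-character of $G$, either trivial or of depth at least $r$.

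Put $s=r/2$ and define
\begin{align*}
J(E)&=\langle\, \T(E)_r,\ \G_\alpha(E)_{y,s} : \alpha\in\Phi\,\rangle,\\
J_+(E)&=\langle\, \T(E)_r,\ \G_\alpha(E)_{y,s+} : \alpha\in\Phi\,\rangle,\\
J_{++}(E)&=\langle\, \T(E)_{r+},\ \G_\alpha(E)_{y,s+} : \alpha\in\Phi\,\rangle.
\end{align*}
These groups are stable under $\Gal(E/F)$. Their intersections $J$, $J_+$, $J_{++}$ with $G$ are normalized by $T$, and we set $K=TJ=TG_{y,s}$. A superscript $1$ marks the same groups formed from $(\G^1,\Stor)$, so that $K^1=SJ^1$.

\begin{lemma}\label{L:product}
We have $J=A_r\times J^1$ and $J_+=A_r\times J^1_+$, where $A_r\subseteq T_r$ is central in $G$. Consequently $K\cap G^1=K^1$ and $KG^1=TG^1$.
\end{lemma}

\begin{proof}
We have $\T(E)_r=X_*(\T)\otimes U$, where $U=\{u\in E^\times:\val(u-1)\geq r\}$. The pro-$p$ group $U$ is uniquely $n$-divisible, and $X_*(\A)\oplus X_*(\Stor)$ has index $n$ in $X_*(\T)$. Thus $\T(E)_r=\A(E)_r\,\Stor(E)_r$. Also $\A(E)_r\cap\G^1(E)$ is killed by $n$, so it is trivial. Since the root subgroups lie in $\G^1$, it follows that $J(E)=\A(E)_r\times J^1(E)$, and likewise for $J_+(E)$. Now take Galois invariants. The last two equalities follow from $K=TJ^1$.
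\end{proof}

\subsection{The representations $\rhop$ and $\pi(\Psi)$}\label{SS:construction}

We recall the construction from \cite[\S\S 4, 11]{Yu} and \cite[\S 3.3]{HM}.

There is a unique character $\phih$ of $J_+$ that equals $\phi$ on $T_r$ and is trivial on $J_{++}$. The quotient $W=J/J_+$ is a symplectic space over $\mathbb{F}_p$ for the pairing $\phih([j,j'])$, and conjugation gives a homomorphism $f\colon T\to\Sp(W)$. By the Stone--von Neumann theorem, $J$ has a unique irreducible representation $(\tau,V)$, up to isomorphism, on which $J_+$ acts by $\phih$. Its degree is $|W|^{1/2}$, a power of $p$. The Heisenberg--Weil lift provides a representation $\omega$ of $\Sp(W)$ on $V$ such that
\[
\rhop(tj)=\phi(t)\,\omega(f(t))\,\tau(j),\qquad t\in T,\ j\in J,
\]
defines a representation $\rhop=\rhop(T,y,\phi)$ of $K$. This includes the case $W=0$, in which $\rhop$ is a character. We shall not need to know how $\omega$ is chosen. Finally,
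\[
\rho(\Psi)=\chi\rhop,\qquad \pi(\Psi)=\cind_K^G\rho(\Psi).
\]

The following is \cite[Theorem 9.4]{Yu} in the toral case. It is not affected by the error in the later part of \cite{Yu}; see \cite[\S 3]{Fintzen}.

\begin{theorem}[Yu]\label{T:Yu}
If $g\in G$ satisfies $\phih(gjg^{-1})=\phih(j)$ for all $j\in J_+\cap g^{-1}J_+g$, then $g\in JTJ=K$.
\end{theorem}

\subsection{A characterization of $\rhop$}

\begin{proposition}\label{P:recognize}
A representation $\sigma$ of $K$ is isomorphic to $\rhop(T,y,\phi)$ if and only if
\begin{enumerate}
\item[(R1)] $\Res_J\sigma$ is irreducible and $J_+$ acts by $\phih$, and
\item[(R2)] $\phi(t)^{-1}\sigma(t)$ is normalized for every $t\in T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The representation $\rhop$ satisfies (R1) by construction. Let $q$ be the order of the residue field of $E$, and let $t\in T$. As $\T$ is minisotropic, each $\alpha(t)$ is a unit, and $t$ acts on $\G_\alpha(E)_{y,s}/\G_\alpha(E)_{y,s+}$ as multiplication by its residue class. The images of these groups generate $J(E)/J_+(E)$, which contains $W$. Hence $f(t)^{q-1}=1$, and (R2) for $\rhop$ follows from Lemma~\ref{L:det}(a).

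Conversely, let $\sigma$ satisfy both conditions. By (R1) we may assume that $\sigma$ acts on $V$ and equals $\tau$ on $J$. For $t\in T$, both $\sigma(t)$ and $\rhop(t)$ conjugate $\tau(j)$ to $\tau(tjt^{-1})$ for all $j\in J$. By Schur's lemma they differ by a scalar, and by (R2) and Lemma~\ref{L:det}(b) this scalar is $1$.
\end{proof}

\subsection{Restriction and conjugation of data}

Let $\chi^1=\Res_{G^1}\chi$. As in \cite{Nevins}, the \emph{restriction} of $\Psi$ is $\Psi^1=(S,y,\phi^1,r,\chi^1)$ if $\chi^1$ has depth at least $r$, and $\Psi^1=(S,y,\chi^1\phi^1,r,1)$ if not. For $\gamma\in G$, the tuple $\lconj{\gamma}{\Psi^1}$ is obtained by conjugating the torus, the point and the characters by $\gamma$; note that $\lconj{\gamma}{\chi^1}=\chi^1$.

The next lemma is needed only for the second case of this definition, and only when $\chi^1\neq1$. Its proof quotes two facts. First, $H^1(\Gal(E/F),\G(E)_{y,r})$ is trivial for $r>0$ \cite[Proposition 2.2]{Yu}. Second, if $\G$ is simply connected, every quasi-character of $G$ is trivial on $G_{y,0+}$ \cite[Lemma 3.5.1 and its proof]{Kaletha}.

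\begin{lemma}\label{L:twist}
Let $\eta$ be a quasi-character of $G$ of depth less than $r$. Then $\eta\phi$ is $G$-generic of depth $r$, and $\eta\,\rhop(T,y,\phi)\cong\rhop(T,y,\eta\phi)$.
\end{lemma}

\begin{proof}
It suffices to show that $\eta$ is trivial on $J$. For then $\eta\phi=\phi$ on $T_r$, and $\eta\rhop$ satisfies (R1) and (R2) for $\eta\phi$.

By hypothesis $\eta$ is trivial on some $G_{x,r}$. Take an apartment over $F$ containing $x$ and $y$, with minimal Levi subgroup $M$. Then $G_{y,r}$ is generated by $M\cap G_{y,r}=M\cap G_{x,r}$ and by elements of relative root groups. The latter have conjugates arbitrarily close to $1$. So $\eta$ is trivial on $G_{y,r}$.

Let $\iota\colon\G_\scn\to\G$ be the natural map from the simply connected cover of $\G^1$. It induces a Galois-equivariant isomorphism
\[
J_\scn(E)/\G_\scn(E)_{y,r}\longrightarrow J(E)/\G(E)_{y,r},
\]
since both sides are $\prod_\alpha\G_\alpha(E)_{y,s}/\G_\alpha(E)_{y,r}$. By the first fact, every Galois-fixed class on the left has a representative in $J_\scn$, so $J=\iota(J_\scn)G_{y,r}$. By the second, $\eta\circ\iota$ is trivial on $J_\scn$.
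\end{proof}

\begin{proposition}\label{P:restrict}
The tuples $\lconj{\gamma}{\Psi^1}$, $\gamma\in G$, are $G^1$-data, and
\[
\Res_{K^1}\rho(\Psi)\cong\rho(\Psi^1),\qquad \lconj{\gamma}{\rho(\Psi^1)}\cong\rho(\lconj{\gamma}{\Psi^1}).
\]
\end{proposition}

\begin{proof}
The torus $\Stor$ is anisotropic and has the same apartment as $\T$. So $\Psi^1$ is a datum, by Lemma~\ref{L:generic} and, in the second case, Lemma~\ref{L:twist} for $G^1$.

We check that $\Res_{K^1}\rhop$ satisfies (R1) and (R2) for $(S,y,\phi^1)$. Since $J=A_rJ^1$ and $A_r$ acts by scalars, $J^1$ acts irreducibly. Since $S_r\subseteq T_r$ and $J^1_{++}\subseteq J_{++}$, the restriction of $\phih$ to $J^1_+$ is $\widehat{\phi^1}$. This gives (R1), and (R2) holds on $S$ because it holds on $T$. Therefore $\Res_{K^1}\rho(\Psi)\cong\chi^1\rhop(S,y,\phi^1)$. This is $\rho(\Psi^1)$, by definition in the first case and by Lemma~\ref{L:twist} in the second.

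Conjugation by $\gamma$ is an $F$-automorphism of $\G^1$. It carries $\Psi^1$ to a datum, and the groups and characters occurring in (R1) and (R2) to those of the new datum. Proposition~\ref{P:recognize} now gives the second isomorphism.
\end{proof}

\section{On the restriction of $\pi(\Psi)$ to $G^1$}\label{S:derived}

We realize $\pi=\pi(\Psi)$ by right translation on the functions $h\colon G\to V$ that satisfy $h(kg)=\rho(\Psi)(k)h(g)$ for $k\in K$ and are supported on finitely many cosets $Kg$. Let $V_0$ be the subspace of functions supported on $K$. Evaluation at $1$ identifies $V_0$ with $\rho(\Psi)$, so $V_0$ is irreducible under $J^1$.

\begin{lemma}\label{L:eigen}
Suppose $\chi=1$. Then $V_0$ is the entire $\phih$-eigenspace of $J^1_+$ in $\pi$.
\end{lemma}

\begin{proof}
By (R1), $V_0$ lies in this eigenspace. Conversely, suppose $h(gj)=\phih(j)h(g)$ for all $g\in G$ and $j\in J_+^1$. The same identity holds for $j\in A_r$, since $A_r$ is central and lies in $J_+$. By Lemma~\ref{L:product} it then holds for all $j\in J_+$. Thus for $j\in J_+\cap g^{-1}J_+g$ we have
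\[
\phih(j)h(g)=h(gj)=h\big((gjg^{-1})g\big)=\phih(gjg^{-1})h(g).
\]
If $h(g)\neq0$, Theorem~\ref{T:Yu} gives $g\in K$.
\end{proof}

\begin{theorem}[Nevins]\label{T:main}
For every $G$-datum $\Psi$, with restriction $\Psi^1$,
\[
\Res_{G^1}\pi(\Psi)\cong\bigoplus_{\gamma\in G/TG^1}\pi(\lconj{\gamma}{\Psi^1}),
\]
and the summands are irreducible and pairwise inequivalent.
\end{theorem}

\begin{proof}
The subgroup $TG^1=KG^1$ is normal in $G$, because $G/G^1$ is abelian. Let $\Pi_\gamma$ be the $G^1$-stable space of functions in $\pi$ supported on $TG^1\gamma^{-1}$. Then
\[
\pi=\bigoplus_{\gamma\in G/TG^1}\Pi_\gamma,\qquad \Pi_\gamma=\pi(\gamma)\Pi_1\cong\lconj{\gamma}{\Pi_1}.
\]
As $K\cap G^1=K^1$, restricting functions to $G^1$ identifies $\Pi_1$ with $\cind_{K^1}^{G^1}\Res_{K^1}\rho(\Psi)$. By Proposition~\ref{P:restrict}, $\Pi_\gamma\cong\pi(\lconj{\gamma}{\Psi^1})$ for every $\gamma$.

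It remains to show that the $\Pi_\gamma$ are irreducible and inequivalent. Twisting by $\chi$ affects neither property, so we take $\chi=1$.

Let $Y$ be a nonzero $G^1$-stable subspace of $\Pi_1$. After translating, we find $h\in Y$ with $h(1)\neq0$. The average of $\phih(j)^{-1}\pi(j)h$ over $j\in J^1_+$ lies in $Y$ and takes the same value at $1$. By Lemma~\ref{L:eigen} it lies in $V_0$. Hence $Y$ contains the irreducible $J^1$-module $V_0$, which generates $\Pi_1$ under $G^1$. So $\Pi_1$ is irreducible, and so are its conjugates.

Finally, by Lemma~\ref{L:eigen}, the character $\phih$ of $J^1_+$ occurs in $\Pi_1$ and in no other summand. Thus $\Pi_\gamma\cong\Pi_1$ only if $\gamma\in TG^1$. Conjugating, $\Pi_\gamma\cong\Pi_\delta$ only if $\delta^{-1}\gamma\in TG^1$.
\end{proof}

\section{Remarks on the toral hypothesis}

The argument uses twice that the datum is toral. In Proposition~\ref{P:recognize}, the group acting on $W$ has image of order prime to $p$. In Theorem~\ref{T:Yu}, the intertwining of $\phih$ is the inducing subgroup itself. Both properties can fail for general Yu data, and so can the conclusion: J.~Adler and D.~Prasad \cite{AP} give a supercuspidal representation of depth zero whose restriction has multiplicity two. For such data we refer to \cite{Bourgeois}.

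\end{document}
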